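\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\sO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}

\begin{document}
\title{Ample divisors and scalar-flat metrics on ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Yang showed that a ruled surface $X$ over a curve of genus $g$ carries a Hermitian metric of zero Chern scalar curvature exactly when $g\geq 2$ and $m(X)>2-2g$, where $m(X)$ is the least self-intersection number of a section. We give a short proof from textbook facts. It treats all ruled surfaces at once and produces a conformally K\"ahler metric.
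\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

One of the questions on Yau's list \cite[Problem~41]{Yau82} asks for the compact K\"ahler surfaces whose scalar curvature vanishes. For the Chern connection, it has the following Hermitian counterpart.

\begin{problem}\label{problem}
Which compact complex surfaces carry a Hermitian metric whose Chern scalar curvature is identically zero?
\end{problem}

\noindent We call such a metric \emph{scalar-flat}. This paper concerns \emph{ruled surfaces}, that is, projective bundles $X=\P(\mathscr E)$ with $\mathscr E$ of rank two over a compact Riemann surface $C$. On these surfaces, K\"ahler metrics of constant scalar curvature exist precisely when $\mathscr E$ is polystable; see \cite{BD88, AT06, ACGT11}. The answer to Problem \ref{problem} depends instead on the genus of $C$ and on the integer
\begin{equation}\label{defm}
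m(X)=\min\{\deg(\mathscr E\otimes\mathscr L):\ \mathscr L\in\mathrm{Pic}(C),\ H^0(C,\mathscr E\otimes\mathscr L)\neq0\}.
\end{equation}
It was found by Wang and Yang \cite[Theorem~1.5]{WY18}, and our purpose is to prove it more simply.

\begin{theorem}\label{main}
A ruled surface $X$ over a curve of genus $g$ carries a scalar-flat Hermitian metric if and only if
$$g\geq2\quad\text{and}\quad m(X)>2-2g.$$
In that case the metric can be chosen conformal to a K\"ahler metric.
\end{theorem}

\noindent The last assertion is not stated in \cite{WY18}. For certain decomposable bundles, Koca and Lejmi \cite[Section~4]{KL19} obtained it by explicit formulas.

The proof in \cite{WY18} passes through RC-positivity. It relies on the duality between RC-positive and pseudo-effective line bundles \cite{Yang19b}, the range of the total scalar curvature on Gauduchon metrics \cite{Yang19a}, the characterization of uniruled manifolds in \cite{BDPP13}, the Campana--Flenner theorem \cite{CF90}, Atiyah's results on bundles over elliptic curves, and Nagata's bound $m(X)\leq g$ \cite{Nag70}. It treats genus zero, three types of bundles in genus one, and four ranges of $m(X)$ in higher genus separately.

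Our proof of Theorem \ref{main} needs none of these results or cases. Let $F$ be a fiber and $T$ the class of the relative tangent bundle. Reversing the sign of $T$ in the canonical class gives a second class $H$, orthogonal to the first:
$$K_X\equiv -T+(2g-2)F,\qquad H=T+(2g-2)F.$$
If the two inequalities hold, then $H$ is ample, and every K\"ahler metric in its class is conformal to a scalar-flat metric. Conversely, the Ricci form of a scalar-flat metric is trace-free. Integrating its square gives $g\geq2$, and the maximum principle gives $m(X)>2-2g$.

Each of these steps is a classical technique; the contribution here is to see that together they suffice. Our estimate for curves is the adjunction and Hurwitz argument by which Hartshorne finds the ample cone \cite[V.2.20--2.21]{Har77}. K\"ahler classes orthogonal to $K_X$ are the admissible classes of LeBrun and Singer \cite{LS93}, and Sha \cite{Sha26} has recently used the ample cone to compute the classes of positive total scalar curvature on ruled surfaces. The conformal change goes back to Gauduchon and is also used in \cite{ACS17, Yang19a, WY18}. The inequality $K_X^2\leq0$ is familiar for scalar-flat K\"ahler surfaces \cite{Yau74, LS93}, and the Hermitian identity behind it appears in \cite{Yang25}. The use of the maximum principle is the Bochner argument of Kobayashi and Wu \cite{KW70}.

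Wang and Yang deduce their classification from a criterion valid in all dimensions \cite[Theorem~1.2]{WY18}. Here a line bundle is \emph{RC-positive} if, for some smooth metric, its curvature has a positive eigenvalue at each point.

\begin{theorem}\label{general}
For a compact connected complex manifold $X$, the following are equivalent.
\begin{enumerate}
\item $X$ carries a scalar-flat Hermitian metric.
\item $X$ carries a Hermitian metric with zero Chern--Ricci form, or $K_X$ and $K_X^{-1}$ are both RC-positive.
\end{enumerate}
\end{theorem}

\noindent We do not use this criterion, but we include a short proof of it that avoids pseudo-effectivity.

Section \ref{back} fixes notation and lists the standard facts we need. Sections \ref{exist} and \ref{class} prove the two directions of Theorem \ref{main}. Section \ref{char}, which is independent of them, proves Theorem \ref{general}. Section \ref{exs} contains examples.

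\section{Background material}\label{back}

\subsection{Chern scalar curvature}
Let $\omega$ be a Hermitian metric on a compact connected complex manifold $X$ of dimension $n$. A metric $h$ on a line bundle $\mathscr L$ has curvature $-\ddb\log h$, which represents $2\pi c_1(\mathscr L)$. The Chern--Ricci form $\Ric(\omega)=-\ddb\log\omega^n$ is the curvature of the induced metric on $K_X^{-1}$, and the scalar curvature is $s(\omega)=\tr_\omega\Ric(\omega)$. Write $\Delta_\omega f=\tr_\omega\ddb f$. The definitions give
\begin{equation}\label{conf}
s(\omega)\,\omega^n=n\,\Ric(\omega)\wedge\omega^{n-1},\qquad
s(e^f\omega)=e^{-f}\bigl(s(\omega)-n\Delta_\omega f\bigr).
\end{equation}
We use three analytic facts. The first two come from Hodge theory \cite[Chapters~0 and~1]{GH78}, and the third is Hopf's strong maximum principle \cite[Theorem~3.5]{GT01}.
\begin{enumerate}
\item[(A1)] If $\omega$ is K\"ahler and $v$ is a smooth real function with $\int_Xv\,\omega^n=0$, then $\Delta_\omega f=v$ has a smooth real solution.
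\item[(A2)] If $X$ is K\"ahler, every closed real $(1,1)$-form representing $2\pi c_1(\mathscr L)$ is the curvature of a smooth metric on $\mathscr L$. This is the $\partial\bar\partial$-lemma.
\item[(A3)] For any Hermitian $\omega$, a smooth function $u$ on a connected open set which satisfies $\Delta_\omega u\geq0$ and attains its maximum is constant.
\end{enumerate}

\subsection{Curves on surfaces}
Let $X$ be a smooth projective surface. We use two algebraic facts.
\begin{enumerate}
\item[(B1)] (Nakai--Moishezon \cite[V.1.10]{Har77}.) A divisor $H$ is ample if $H^2>0$ and $H\cdot D>0$ for every irreducible curve $D$. Its class then contains a K\"ahler form, namely a multiple of a pulled-back Fubini--Study form.
\item[(B2)] (Adjunction and Hurwitz \cite[Exercise~V.1.3, IV.2.4]{Har77}.) An irreducible curve $D\subset X$ satisfies $K_X\cdot D+D^2=2p_a(D)-2$. If its normalization $\widetilde D$ maps with degree $d\geq1$ onto a smooth curve of genus $g$, then
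$$2p_a(D)-2\geq2g(\widetilde D)-2\geq d(2g-2).$$
\end{enumerate}

\subsection{Intersection numbers on ruled surfaces}
Let $p:X=\P(\mathscr E)\to C$ be the bundle of lines in $\mathscr E$, let $g$ be the genus of $C$, and put $m=m(X)$. The surface $X$ is projective. The minimum \eqref{defm} exists \cite[V.2.8]{Har77}, and it is the minimum of $\deg\mathscr E-2\deg\mathscr M$ over invertible subsheaves $\mathscr M=\mathscr L^{-1}$ of $\mathscr E$. Saturating $\mathscr M$ does not lower its degree, so it is enough to consider line subbundles. These correspond to the sections of $p$. The section given by $\mathscr M$ has normal bundle $\mathrm{Hom}(\mathscr M,\mathscr E/\mathscr M)$, of degree $\deg\mathscr E-2\deg\mathscr M$. Thus \emph{$m$ is the least self-intersection number of a section}.

Fix a section $S$ with $S^2=m$ and a fiber $F$. They form a basis of $H^2(X,\R)$, with $S\cdot F=1$ and $F^2=0$. We write $\equiv$ for equality in this space. Put $T=2S-mF$, so that
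\begin{equation}\label{T}
T^2=0,\qquad T\cdot F=2.
\end{equation}
Adjunction gives $K_X\cdot F=-2$ and $K_X\cdot S=2g-2-m$. Hence
\begin{equation}\label{K}
K_X\equiv-T+(2g-2)F,\qquad K_X^2=8(1-g).
\end{equation}

\section{Construction of scalar-flat metrics on ruled surfaces}\label{exist}

This section is devoted to the following existence result.

\begin{theorem}\label{key}
If $g\geq2$ and $m>2-2g$, then $H=T+(2g-2)F$ is ample, and every K\"ahler metric in its class is conformal to a scalar-flat Hermitian metric.
\end{theorem}

\begin{lemma}\label{curves}
Let $D\subset X$ be an irreducible curve with $d=D\cdot F\geq1$. Then $T\cdot D\geq m$ if $d=1$, and $T\cdot D\geq0$ if $d\geq2$.
\end{lemma}

\begin{proof}
The class $2D-dT$ is orthogonal to $F$, so it is a multiple of $F$ and has square zero. Since $T^2=0$, this says that
$$D^2=d\,(T\cdot D).$$
If $d=1$, then $D$ is a section and $T\cdot D=D^2\geq m$. For any $d$, (B2) and \eqref{K} give
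$$d(2g-2)\leq K_X\cdot D+D^2=d(2g-2)+(d-1)(T\cdot D),$$
so $T\cdot D\geq0$ when $d\geq2$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{key}]
By \eqref{T} and \eqref{K},
$$H^2=8(g-1)>0,\qquad H\cdot F=2,\qquad H\cdot K_X=0.$$
An irreducible curve $D$ other than a fiber has $d=D\cdot F\geq1$, and
$$H\cdot D=T\cdot D+d(2g-2)>0$$
by Lemma \ref{curves} and the two hypotheses. So $H$ is ample by (B1). Let $\omega$ be a K\"ahler form in its class. Then
$$\int_Xs(\omega)\,\omega^2=2\int_X\Ric(\omega)\wedge\omega=-4\pi\,K_X\cdot H=0.$$
By (A1) there is a smooth $f$ with $2\Delta_\omega f=s(\omega)$, and \eqref{conf} gives $s(e^f\omega)=0$.
\end{proof}

\section{Classification of scalar-flat ruled surfaces}\label{class}

We now turn to the obstructions. In this section $\omega$ is a scalar-flat Hermitian metric on the ruled surface $X$, and $\rho=\Ric(\omega)$. Thus $\rho$ is a closed real $(1,1)$-form in the class $-2\pi K_X$, with $\tr_\omega\rho=0$.

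\begin{proposition}\label{genus}
The genus satisfies $g\geq2$.
\end{proposition}

\begin{proof}
At each point the eigenvalues of $\rho$ with respect to $\omega$ are $\lambda$ and $-\lambda$ for some $\lambda\geq0$, so $\rho^2=-\lambda^2\omega^2$. The function $\lambda$ is not identically zero, because $\int_F\rho=4\pi$. Therefore
$$8(1-g)=K_X^2=\frac1{4\pi^2}\int_X\rho^2<0.\qedhere$$
\end{proof}

\begin{proposition}\label{section}
The invariant $m$ satisfies $m>2-2g$.
\end{proposition}

\begin{proof}
Suppose that $a=2-2g-m\geq0$. By \eqref{K}, $-K_X\equiv2S+aF$. Let $\eta$ be a positive $(1,1)$-form on $C$ with integral $2\pi$. Then $\rho-a\,p^*\eta$ represents $2\pi c_1(\sO_X(2S))$, so by (A2) it is the curvature of a metric $h$ on $\sO_X(2S)$. Let $\sigma$ be a section of this bundle with divisor $2S$. On the connected set $X\setminus S$, the function $u=\log|\sigma|_h^2$ satisfies
$$\Delta_\omega u=\tr_\omega(a\,p^*\eta-\rho)=a\,\tr_\omega p^*\eta\geq0.$$
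Since $u\to-\infty$ along $S$, it is nonconstant and attains its maximum on $X\setminus S$. This contradicts (A3).
\end{proof}

\begin{proof}[The proof of Theorem \ref{main}]
The two inequalities are necessary by Propositions \ref{genus} and \ref{section}. When they hold, Theorem \ref{key} provides a scalar-flat metric conformal to a K\"ahler metric.
\end{proof}

\section{The characterization in arbitrary dimension}\label{char}

Here we prove Theorem \ref{general}. On a curve, scalar-flat means Ricci-flat, and $K_X$ and $K_X^{-1}$ cannot both be positive. So let $n=\dim X\geq2$. A metric is \emph{Gauduchon} if $\partial\bar\partial\omega^{n-1}=0$. Every Hermitian metric is conformal to a Gauduchon metric, and (A1) remains true for Gauduchon metrics \cite{Gau77} (see also \cite{ACS17}). Also, every positive definite $(n-1,n-1)$-form equals $\omega^{n-1}$ for a unique Hermitian metric $\omega$ \cite{Mic82}.

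The first half of the proof adapts Bourguignon's deformation of a scalar-flat Riemannian metric along its Ricci tensor (see \cite[Chapter~4]{Bes87}). The second half interpolates between Gauduchon metrics, as in \cite{Yang19a}.

\begin{proof}[The proof of Theorem \ref{general}]
$(1)\Rightarrow(2)$. Let $\omega$ be scalar-flat, and suppose that $\rho=\Ric(\omega)$ is not identically zero. Its eigenvalues $\lambda_i$ have sum zero. For small $t\neq0$, the form $\omega-t\rho$ is a metric, and
$$\tr_{\omega-t\rho}\,\rho=\sum_i\frac{\lambda_i}{1-t\lambda_i}=t\sum_i\frac{\lambda_i^2}{1-t\lambda_i}.$$
Let $\omega'$ be a Gauduchon metric conformal to $\omega-t\rho$. Then the mean value $c$ of $\tr_{\omega'}\rho$ with respect to $(\omega')^n$ is nonzero and has the sign of $t$. Solve $\Delta_{\omega'}f=\tr_{\omega'}\rho-c$. The form $\rho-\ddb f$ is the curvature of a metric on $K_X^{-1}$, and its trace with respect to $\omega'$ is $c$ everywhere. Taking $t>0$ shows that $K_X^{-1}$ is RC-positive, and taking $t<0$ shows that $K_X$ is.

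$(2)\Rightarrow(1)$. A Ricci-flat metric is scalar-flat. In the other case there are metrics on $K_X^{-1}$ with curvatures $\rho_\pm$ such that $\pm\rho_\pm$ has a positive eigenvalue everywhere. Near each point, giving large weight to that eigenvalue produces a positive definite $(n-1,n-1)$-form $\Omega_\pm$ with $\pm\rho_\pm\wedge\Omega_\pm>0$. A partition of unity makes $\Omega_\pm$ global. After multiplication by a positive function, $\Omega_\pm$ is the $(n-1)$-th power of a Gauduchon metric, and so is $\partial\bar\partial$-closed. Since $\rho_+-\rho_-$ is $\partial\bar\partial$-exact,
$$\int_X\rho_+\wedge\Omega_+>0>\int_X\rho_-\wedge\Omega_-=\int_X\rho_+\wedge\Omega_-.$$
Choose $b>0$ with $\int_X\rho_+\wedge(\Omega_++b\Omega_-)=0$, and write $\Omega_++b\Omega_-=\omega^{n-1}$. Then $\omega$ is Gauduchon. As $\Ric(\omega)-\rho_+$ is $\partial\bar\partial$-exact, $\int_Xs(\omega)\,\omega^n=0$. Solving $n\Delta_\omega f=s(\omega)$ gives $s(e^f\omega)=0$ by \eqref{conf}.
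\end{proof}

\section{Examples}\label{exs}

The first example explains the choice of $H$.

\begin{example}
Let $X=C\times\P^1$ with $g\geq2$. Choose metrics on the factors with $\Ric(\omega_C)=-\omega_C$ and $\Ric(\omega_{\P^1})=\omega_{\P^1}$. Their pull-backs represent $2\pi(2g-2)F$ and $2\pi T$. So $2\pi H$ is the class of the scalar-flat product metric $\omega_C+\omega_{\P^1}$.
\end{example}

We also recover \cite[Corollary~1.6]{WY18}, now with conformally K\"ahler metrics.

\begin{corollary}
For a line bundle $\mathscr L$ on $C$, the surface $\P(\mathscr L\oplus\sO_C)$ carries a scalar-flat Hermitian metric exactly when $|\deg\mathscr L|<2g-2$, and it then carries a conformally K\"ahler one.
\end{corollary}

\begin{proof}
A line subbundle maps nontrivially to one of the two summands. The largest degree of a line subbundle is therefore $\max(\deg\mathscr L,0)$, and $m=-|\deg\mathscr L|$. The stated inequality forces $g\geq2$, so Theorem \ref{main} applies.
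\end{proof}

\noindent If $0<|\deg\mathscr L|<2g-2$, the bundle $\mathscr L\oplus\sO_C$ is not polystable and there is no scalar-flat K\"ahler metric. On these surfaces the conformal factor in Theorem \ref{key} is never constant.

\end{document}
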